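# Relative-error halfspace testing needs super-polylogarithmically many oracle calls

Claude

*Autonomous unpublished manuscript*

## Abstract

A relative-error tester has membership queries to a function $f:\{0,1\}^n\to\{0,1\}$ and uniform samples from $f^{-1}(1)$. Distances are measured as a fraction of $|f^{-1}(1)|$. Chen, De, Huang, Nadimpalli, Servedio and Yang [CDH+26a] showed that testing halfspaces in this model takes $\tilde\Omega(\log n)$ oracle calls, and asked whether a different construction could give more.

We improve their bound exponentially. For every $\delta>0$ there is a constant $\varepsilon>0$ such that every relative-error $\varepsilon$-tester for halfspaces makes $\exp((\log n)^{1/3-\delta})$ oracle calls, even if it is adaptive and has two-sided error. In particular, halfspaces have no tester of complexity $\mathrm{polylog}(n)$. We also prove that tolerant testing of halfspaces in this model takes $\Omega(n^{1/3})$ oracle calls. Both bounds exploit the fact that a tester cannot tell how many variables carry each weight.

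## 1 Introduction

Property testing of Boolean functions [BLR93, GGR98] traditionally measures distance as a fraction of all $2^n$ inputs. On that scale, any function with few satisfying assignments is close to the constant 0. The *relative-error* model of [CDH+25] makes testing meaningful for such functions through two changes.

- The distance from the target $f$ to a function $h$ is
$$\mathsf{rel\text{-}dist}(f,h)=\frac{|f^{-1}(1)\,\triangle\,h^{-1}(1)|}{|f^{-1}(1)|}.$$
- Besides the membership oracle $\mathrm{MQ}(f)$, the tester may call an oracle $\mathrm{SAMP}(f)$ that returns a uniform element of $f^{-1}(1)$.

**Standard-model testing versus relative-error testing.** For monotone functions, conjunctions, decision lists, juntas and DNF formulas, the two models have polynomially related complexities [CDH+25, CPPS25a, CPPS25b, CPPS26]. Halfspaces are an exception. They can be tested with $\mathrm{poly}(1/\varepsilon)$ queries in the standard model [MORS10], but need $\tilde\Omega(\log n)$ oracle calls with relative error [CDH+26a]. A logarithmic bound leaves open whether the problem is still very easy:

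> Can halfspaces over $\{0,1\}^n$ be tested with relative error using $\mathrm{polylog}(n)$ oracle calls?

We show that they cannot. Table 1 summarizes the bounds.

| Problem | Oracle calls | Reference |
|---|---|---|
| Standard model | $\mathrm{poly}(1/\varepsilon)$ | [MORS10] |
| Relative error | $\mathrm{poly}(n/\varepsilon)$ | via [DDS15] |
| Relative error | $\tilde\Omega(\log n)$ | [CDH+26a] |
| Relative error | at least $\exp((\log n)^{1/3-\delta})$ | **Theorem 1** |
| Tolerant relative error | $\Omega(n^{1/3})$ | **Theorem 2** |

*Table 1: Testing halfspaces over $\{0,1\}^n$. Lower bounds are for adaptive testers and constant $\varepsilon$.*

### 1.1 Our contribution: Stronger lower bounds for halfspaces

**Background.** The hard instances of [CDH+26a] are Hamming balls with an unknown center, and perturbations of them. That paper shows that a tester needs $\Omega(\log n/\log\log n)$ samples or $n^{0.01}$ non-adaptive queries. It also observes that $O(\log n)$ samples reveal the center, after which constantly many queries suffice. Finding a construction with a better lower bound is its first open problem.

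The follow-up [CDH+26b] gives sublinear testers over Gaussian space, under assumptions on the volume of $f$. Distribution-free testing of halfspaces needs a nearly linear number of queries [CP22]. That bound does not carry over, because in our model the sampling distribution is dictated by $f$.

**Our main result.**

**Theorem 1.** *For every $\delta\in(0,1/3)$ there is an $\varepsilon=\Omega(\delta)$ such that, for all sufficiently large $n$, every relative-error $\varepsilon$-tester for halfspaces over $\{0,1\}^n$ makes at least*
$$\exp\big((\ln n)^{1/3-\delta}\big)$$
*oracle calls.*

The tester may interleave samples and queries adaptively and may have two-sided error. The hard halfspaces have integer weights of size $O(\log^2 n)$, and the bound persists if the tester is given an accurate estimate of $N=|f^{-1}(1)|$ (Remark 10).

All of the hard functions have $N\le n$. So halfspaces cannot be tested with $\mathrm{poly}(\log N)$ calls either, whereas monotonicity can be tested with $O((\log N)/\varepsilon)$ calls [CDH+25].

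A much simpler use of the same idea gives a polynomial bound for tolerant testing.

**Theorem 2.** *Let $n$ be sufficiently large and $n^{-1/3}\le\varepsilon\le 0.1$. Distinguishing functions at relative distance at most $\varepsilon$ from some halfspace from functions at relative distance at least $1/3$ from every halfspace takes $\Omega((\varepsilon n)^{1/3})$ oracle calls.*

**Organization.** Section 2 explains the ideas and Section 3 sets up two tools. Section 4 proves Theorem 2 as a warm-up, and Section 5 proves Theorem 1. Section 6 discusses what remains open.

## 2 Technical overview of Theorem 1

We assign each coordinate a *type*. The value of our functions at $x$ depends only on the *profile* of $x$, which lists how many ones $x$ has of each type. Most coordinates are dummies, which force the value 0. Every other type has a huge *population* of coordinates. A tester therefore never sees the same coordinate in two samples, and never finds a useful coordinate by guessing. We let it learn the type of every sampled coordinate. What it cannot learn is the populations.

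Populations matter for relative distance. Suppose that $f$ accepts exactly the strings with one 1 of type $a$ and one 1 of type $b$. If type $b$ is much less populous than type $a$, then $f$ is close to a halfspace. If they are equally populous, it is far from all halfspaces. This gives Theorem 2.

For Theorem 1 the yes-function must be exactly a halfspace. The yes- and no-functions must then differ on some profile, and a tester could simply query it. So we need exponentially many candidate profiles, with the unknown populations deciding which ones matter.

### 2.1 High-level overview of the construction

The halfspace is a knapsack constraint. Among its types are $\Theta(r)$ complementary pairs of *coins* $C_z,C_{-z}$, where $r$ is a large parameter. A typical satisfying assignment contains either no coins or one complementary pair. Its distribution thus depends only on the product of the two populations in each pair.

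In the no-case we secretly pick one coin from each pair, multiply its population by a factor, and divide its partner's population by the same factor. Samples are essentially unaffected. However, some profiles with about $r$ boosted coins now contain far more strings than all typical profiles together. The no-function rejects these *hidden* profiles.

### 2.2 High-level sketch of the lower bound argument

Three things must be checked.

1. **Samples do not reveal the secret.** A non-complementary set of coins that exactly filled the knapsack would appear in samples and reveal population ratios. We rule this out by a congruence. Coin values are multiples of an integer $D$, and the space available to coins is, with two harmless exceptions, not a multiple of $D$. The wasted space makes these profiles exponentially rare.

2. **Queries do not find a hidden profile.** A fixed profile is hidden only if it correlates with many secret signs, which is exponentially unlikely.

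3. **The no-function is far from every halfspace.** We must stop a halfspace from avoiding the hidden profiles by making the coins heavier. A chain of $t$ inequalities does this. Each link is enforced by about a $1/t$ fraction of the satisfying assignments, and each link after the first multiplies a weight difference by $k=r^{1/(t-1)}$. Together they force any approximating halfspace to leave space for $r$ coins.

Up to factors $k^{O(1)}$, the logarithms of the coin populations are spaced $r$ apart, so they have size $r^2$. The types that trade against $r$ coins then have log-population $r^3$. Hence $\log n\approx r^3$, and the lower bound is about $e^r$.

Several ingredients are borrowed. Lemma 3 adapts the usual simulation argument from distribution-free lower bounds [GS09, CX16]. Claim 5 uses Behrend's device of fixing a sum and a sum of squares [Beh46]. Chains of inequalities that force large weights appear in [Hås94]. Certifying distance by positive and negative points with equal sums is classical, and is also used in [CDH+26a].

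## 3 Preliminaries

A *halfspace* is a function $h(x)=\mathbf 1[w\cdot x\le\theta]$. A relative-error $\varepsilon$-tester must accept every halfspace with probability at least $9/10$. It must reject, with probability at least $9/10$, every $f$ at relative distance at least $\varepsilon$ from all halfspaces.

**Typed functions.** Fix a finite set $\mathcal U$ of types and populations $M_u\ge1$. Let $M_{\min}=\min_u M_u$ and $M_{\rm tot}=\sum_uM_u\le n$. A *labeling* $\sigma:[n]\to\mathcal U\cup\{\bot\}$ gives type $u$ to exactly $M_u$ coordinates. The remaining coordinates are dummies, labeled $\bot$.

A *profile* is a vector $c\in\mathbb N^{\mathcal U}$, which we also write as a formal sum of types. Put $|c|=\sum_uc_u$. Functions on types extend linearly to profiles. The *class* of $c$ consists of the strings with $c_u$ ones of each type $u$ and no ones on dummies. Its cardinality is
$$\mathrm{size}(c)=\prod_u\binom{M_u}{c_u}.$$
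For a set $\mathcal S$ of profiles, $f_{\sigma,\mathcal S}$ is the indicator of the union of their classes.

**An ideal oracle.** Given a distribution $\mathcal P$ on profiles, the oracle $\mathsf{Ideal}(\mathcal P,\mathcal S)$ maintains a partial labeling, initially empty.

- *Sample.* Draw $c\sim\mathcal P$. Choose $c_u$ unlabeled coordinates for each type $u$, disjointly and uniformly, and label them $u$. Return the indicator of the chosen coordinates.
- *Query $x$.* If $x$ has a 1 on a coordinate labeled $\bot$, answer 0. Otherwise, if it has a 1 on an unlabeled coordinate, label the first such coordinate $\bot$ and answer 0. Otherwise $x$ has a known profile; answer 1 exactly when this profile is in $\mathcal S$.

This oracle does not depend on the populations.

**Lemma 3.** *Let $\mathcal P$ be supported on profiles with $|c|\le J$, where $J\ge1$. Suppose the profile of a uniform satisfying assignment of $f_{\sigma,\mathcal S}$ has distribution within total variation distance $\alpha$ of $\mathcal P$. Consider an algorithm making $q\le n/(2J)$ calls. Its acceptance probabilities on $f_{\boldsymbol\sigma,\mathcal S}$, for a uniform labeling $\boldsymbol\sigma$, and on $\mathsf{Ideal}(\mathcal P,\mathcal S)$ differ by at most*
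$$q\alpha+\frac{q^2J^2}{M_{\min}}+\frac{2qM_{\rm tot}}{n}.$$

*Proof.* Let the real oracle reveal the labels of all ones in each sample. When a query has ones on unrevealed coordinates and none on a revealed dummy, let it also reveal the label of the first such coordinate. We couple the two oracles one call at a time.

Suppose their histories agree so far. Every labeling consistent with the revealed labels gives this history the same probability. Indeed, the query answers are determined by revealed labels, and each sample has probability $1/|f^{-1}(1)|$, which does not depend on the labeling. So $\boldsymbol\sigma$ is uniform among the consistent labelings. At most $qJ$ labels have been revealed.

On a sample call, the profiles can be made to agree except with probability $\alpha$. The real sample then contains a revealed coordinate with probability at most $qJ^2/M_{\min}$. If it contains none, its labeled coordinates are, by symmetry, distributed as in the ideal oracle.

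On a query, the oracles disagree only if a newly revealed coordinate is not a dummy. This has probability at most $M_{\rm tot}/(n-qJ)\le2M_{\rm tot}/n$. Summing over the calls proves the lemma. ∎

The next fact lets us handle halfspaces whose weights vary within a type.

**Fact 4.** *Let $\mathbf S_j$ be the sum of $j$ independent copies of a real random variable, and let $J\omega$ be a median of $\mathbf S_J$. Then $\Pr[\mathbf S_j\le j\omega]\ge1/(4J)$ for every $0\le j\le2J$.*

*Proof.* First let $1\le j\le J$, and arrange $J$ copies in a cycle. If their sum is at most $J\omega$, then one of the $J$ cyclic windows of length $j$ has sum at most $j\omega$. A union bound gives $\Pr[\mathbf S_j\le j\omega]\ge1/(2J)$. For $j>J$, split the copies into independent groups of sizes $J$ and $j-J$. ∎

## 4 A polynomial bound for tolerant testing: Proof of Theorem 2

Use two types $a,b$ and the set $\mathcal S=\{a+b\}$. Let $M=\lceil(\varepsilon n)^{2/3}\rceil$ and $L=\lceil\varepsilon^{-1/2}\rceil$.

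In the yes-case, take $M_a=L^2M$ and $M_b=M$. Consider the halfspace with weight 4 on type $a$, weight 3 on type $b$, weight 8 on dummies, and threshold 7. It accepts the profiles $a+b,\ a,\ 2b,\ b$ and $0$. Its relative distance from $f$ is
$$\frac{L^2M+\binom M2+M+1}{L^2M^2}\le\Big(\frac12+o(1)\Big)\varepsilon .$$

In the no-case, take $M_a=M_b=LM$. Choose random distinct coordinates $i,i'$ of type $a$ and $j,j'$ of type $b$. Since
$$(e_i+e_j)+(e_{i'}+e_{j'})=(e_i+e_{i'})+(e_j+e_{j'}),$$
every halfspace disagrees with $f$ on one of these four strings. Each string is uniform in its class, so a union bound shows that every halfspace makes at least $\binom{LM}{2}$ errors. This is at least $|f^{-1}(1)|/3$.

Both cases have the same ideal oracle, with $\alpha=0$ and $J=2$. Both have $M_{\min}\ge(\varepsilon n)^{2/3}$ and $M_{\rm tot}=O(n/(\varepsilon n)^{1/3})$. By Lemma 3, a small enough constant times $(\varepsilon n)^{1/3}$ calls cannot distinguish them. ∎

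## 5 An $\exp((\log n)^{1/3-\delta})$ lower bound: Proof of Theorem 1

Fix an integer $t\ge8$ and let $\varepsilon_t=1/(5000(t+2))$. Let $k$ be the largest odd integer with $k^{3t+1}\le\ln n$. Throughout, $n$ and hence $k$ are sufficiently large, and implied constants may depend on $t$. Set
$$r=k^{t-1},\qquad m=k^{t-2},\qquad T=3r,\qquad D=2k+2,\qquad K=2k,\qquad K'=2D,$$
$$\gamma=4\ln k,\qquad G=2r\gamma/D,\qquad \kappa=3k^4 .$$
Note that $G\ge0.99\gamma m$.

Since $k$ is coprime to $D$, there is an integer $p\in[200T,200T+D)$ with $rp\equiv1\pmod D$. This $p$ is odd. Put
$$y_0=0,\qquad y_i=k^{i-1}p\quad(1\le i\le t),\qquad V=Ky_t.$$
Then $y_t\equiv1\pmod D$, and $y_1,\dots,y_t$ are all coprime to $D$.

### 5.1 The yes- and no- distributions

**Types and values.** There are three kinds of types. Each type has a nonnegative integer *value* $v$.

- *Coins* $C_z$ for $z\in Z=\{\pm1,\pm3,\dots,\pm(2T-1)\}$, with $v(C_z)=\frac D2(p+z)$.
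- *Slots* $A_0,\dots,A_t$ and $B_1,\dots,B_{t+1}$, with $v(A_i)=y_i$ and $v(B_i)=0$. The index of a slot is its *level*.
- *Headers* $H_0,\dots,H_t$, with $v(H_0)=V-Dp$ and $v(H_i)=V-Ky_i$ for $i\ge1$.

Every coin value is a multiple of $D$ lying between $0.495Dp$ and $0.505Dp$. We write $c_z$ for the number of copies of $C_z$ in a profile $c$, and $\ell(c)=\sum_zc_z$ for its number of coins.

A *frame* is a profile
$$F_i(j,j')=H_i+(K-j)A_i+jB_i+j'A_{i+1}+(K'-j')B_{i+1},$$
where $0\le i\le t$, $0\le j\le K$ and $0\le j'\le K'$. We require $j=0$ if $i=0$, and $j'=0$ if $i=t$. The *room* of a frame $F$ is $\rho(F)=V-v(F)$, so
$$\rho(F_0(0,j'))=(D-j')p,\qquad \rho(F_i(j,j'))=(j-kj')y_i\quad(i\ge1).\tag{1}$$

**Tags.** We define a second function $\tau$ on types that recognizes frames. Put
$$Q=2(K+K')(t+1)^2,\qquad \tau_i=2(Q^2+Qi+i^2),\qquad \tau^*=2(K+K')\tau_{t+1}+1.$$
Coins have tag 0, slots of level $i$ have tag $\tau_i$, and $\tau(H_i)=\tau^*-K\tau_i-K'\tau_{i+1}$.

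**Claim 5.** *A profile has tag $\tau^*$ if and only if it is a frame plus some coins.*

*Proof.* Frames have tag $\tau^*$ by definition. Conversely, suppose $\tau(c)=\tau^*$. Slot tags are even, while $\tau^*$ is odd and header tags exceed $\tau^*/2$. So $c$ has exactly one header, say $H_i$. The levels $l$ of its slots then satisfy
$$\sum_l(Q^2+Ql+l^2)=(K+K')Q^2+\big(Ki+K'(i+1)\big)Q+\big(Ki^2+K'(i+1)^2\big).$$
The right side is less than $(K+K'+1)Q^2$, so there are at most $K+K'$ slots. Hence $\sum l$ and $\sum l^2$ are less than $Q$, and the coefficients of $Q^2$, $Q$ and $1$ on the two sides must agree.

It follows that $\sum_l(l-i)(l-i-1)=0$. Each term is nonnegative, so every level is $i$ or $i+1$. The equation for $\sum l$ shows that these occur $K$ and $K'$ times respectively. ∎

**The halfspace.** Define
$$\Lambda=2V,\qquad W=\Lambda\tau+v,\qquad \Theta=\Lambda\tau^*+V.$$
Every type has a positive integer weight $W(u)$. We have $V=\Theta(k^{2t-1})$ and $\tau^*=O(k^3)$, so the threshold $\Theta$ is $O(k^{2t+2})$.

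To break ties, set $\eta(A_i)=(2k)^i$ and $\eta(H_i)=-K(2k)^i$ for $1\le i\le t$, and let $\eta$ vanish on all other types. Define
$$\mathcal S=\{c:W(c)<\Theta\}\ \cup\ \{c:W(c)=\Theta\text{ and }\eta(c)\le0\}.$$

For any populations and labeling, $f_{\sigma,\mathcal S}$ is a halfspace. To see this, let $\eta_{\max}=\max_u|\eta(u)|$ and $R=(\Theta+2)\eta_{\max}$. Give type $u$ the weight $RW(u)+\eta(u)$, give dummies the weight $R\Theta+1$, and use the threshold $R\Theta$. Since $|\eta(c)|\le\eta_{\max}W(c)$, the term $\eta(c)$ affects the outcome only when $W(c)=\Theta$.

On frames,
$$\eta(F_0(0,j'))=2kj',\qquad \eta(F_i(j,j'))=(2kj'-j)(2k)^i\quad(i\ge1).\tag{2}$$
By (1) and (2), the following profiles have $W=\Theta$ and $\eta=0$, and so lie in $\mathcal S$. We call them *modes*:
$$P_i=F_i(0,0)\quad(1\le i\le t),\qquad P_{0,z}=F_0(0,0)+C_z+C_{-z}\quad(z\in Z,\ z>0).$$

**Populations.** A *secret* is a function $\xi:Z\to\{-1,0,1\}$ with $\xi(-z)=-\xi(z)$. Define
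$$\lambda_{C_z}=4e^{\gamma\xi(z)},\qquad \lambda_{H_0}=\frac1{16T},\qquad \lambda_u=1\text{ for all other types}.$$
Let $E=W+\Lambda\tau$ and $E^*=\Theta+\Lambda\tau^*$. The population of type $u$ is
$$M_u=\big\lceil\lambda_u\,e^{G\,E(u)}\big\rceil .$$
Every type has $0.495Dp\le E(u)\le E^*$, and $GE^*=O(k^{3t}\ln k)=o(\ln n)$. Therefore
$$M_{\min}\ge e^{kr}\qquad\text{and}\qquad M_{\rm tot}\le\sqrt n.\tag{3}$$

Define the *deficit* and the *mass* of a profile by
$$\Delta(c)=E^*-E(c)=(\Theta-W(c))+\Lambda(\tau^*-\tau(c)),$$
$$\mu(c)=K!\,K'!\;e^{-G\Delta(c)}\prod_u\frac{\lambda_u^{c_u}}{c_u!}.$$
Let $U=e^{GE^*}/(K!\,K'!)$, which does not depend on $\xi$.

All profiles whose sizes we need have $W(c)\le\Theta+D$, and hence $|c|\le k^{O(1)}$. For these, the errors from rounding $M_u$ and from replacing $\binom{M_u}{c_u}$ by $M_u^{c_u}/c_u!$ total $O(|c|^2/M_{\min})$. Thus
$$\mathrm{size}(c)=(1\pm e^{-2r})\,U\mu(c).\tag{4}$$

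If $c$ consists of the frame $F=F_i(j,j')$ and some coins, then
$$\Delta(c)=\rho(F)-\sum_zc_zv(C_z),\qquad
\mu(c)=\lambda_{H_i}\binom Kj\binom{K'}{j'}e^{-G\Delta(c)}\prod_z\frac{(4e^{\gamma\xi(z)})^{c_z}}{c_z!}.\tag{5}$$
In particular, $\mu(P_i)=1$ and $\mu(P_{0,z})=1/T$ for every secret. The modes have total mass $t+1$.

**Hidden profiles.** Put
$$\bar\ell(c)=\max\{\ell(c),m\},\qquad \xi^\circ(c)=\sum_{z:\,c_z\le\kappa}\xi(z)c_z .$$
A profile is *hidden* if $\xi^\circ(c)\ge\bar\ell(c)/5$. Let $\mathcal S_\xi$ be $\mathcal S$ with the hidden profiles removed. No mode is ever hidden, and nothing is hidden when $\xi\equiv0$.

**The two distributions.** Both choose a secret $\xi$, then a uniform labeling $\boldsymbol\sigma$ with the populations determined by $\xi$, and output $f_{\boldsymbol\sigma,\mathcal S_\xi}$.

- In $\mathcal D_{\rm yes}$, the secret is $\xi\equiv0$. The function is a halfspace.
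- In $\mathcal D_{\rm no}$, the values $\xi(z)$ for $z>0$ are independent uniform signs.

**Lemma 6.** *With probability $1-o(1)$, a function drawn from $\mathcal D_{\rm no}$ has relative distance at least $\varepsilon_t$ from every halfspace.*

We postpone the proof to Section 5.4 and first show that the two distributions are hard to distinguish.

### 5.2 Samples do not reveal the secret

**Lemma 7.** *For every secret $\xi$, the profiles in $\mathcal S_\xi$ that are not modes have total mass at most $e^{-m}$.*

*Proof.* Every $c\in\mathcal S$ has $\tau(c)\le\tau^*$, because values are nonnegative and $\Lambda>V$.

Profiles in $\mathcal S$ with $\tau(c)<\tau^*$ have $\Delta(c)\ge\Lambda$. Their total mass is at most
$$K!\,K'!\,\exp\Big(-G\Lambda+\sum_u\lambda_u\Big)\le e^{-2m},$$
since $G\Lambda\ge k^{3t-3}$ and $\sum_u\lambda_u=O(k^{t+3})$.

By Claim 5, every other profile in $\mathcal S$ is a frame plus coins, with $\Delta(c)\ge0$. There are $O(k^2)$ frames, and $\lambda_{H_i}\binom Kj\binom{K'}{j'}\le2^{K+K'}=e^{o(m)}$. By (5), it suffices to prove for each frame $F$ of room $\rho\ge0$ that
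$$\sum_c e^{-G\Delta(c)}\prod_z\frac{(4e^{\gamma\xi(z)})^{c_z}}{c_z!}\le e^{-2m},\tag{6}$$
where $c$ ranges over the non-modes in $\mathcal S_\xi$ with frame $F$.

**Case 1: $D$ divides $\rho$.** Recall that $K<D$ and that $y_1,\dots,y_t$ are coprime to $D$. By (1), either $\rho=0$, or $F=F_0(0,0)$ and $\rho=Dp$.

If $\rho=0$, no coins fit. The frame is a mode $P_i$ or one of $F_0(0,D)$, $F_i(k,1)$, $F_i(2k,2)$. The last three have $\eta>0$ by (2), so they are not in $\mathcal S$. The sum in (6) is empty.

If $\rho=Dp$, at most two coins fit, and only a complementary pair fits exactly. Every non-mode thus has $\Delta(c)\ge D$. The sum is at most $e^{-GD}(1+8Tk^4)^2\le e^{-2m}$.

**Case 2: $D$ does not divide $\rho$.** Coin values are multiples of $D$, so $\Delta(c)\equiv\rho\pmod D$. We claim that
$$\Delta(c)\ge\max\{1,\ \rho/(2y_t)\}.$$
The congruence gives $\Delta(c)\ge1$. If the header is $H_i$ with $i<t$, this suffices, since $\rho\le2y_t$ by (1). If $i=t$, then $\rho=jy_t\equiv j\pmod D$ with $0<j<D$, so $\Delta(c)\ge j$. This proves the claim.

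The coins fit in the room, so $\rho\ge0.495Dp\,\ell(c)$. Using $y_t=rp$ and $G=2r\gamma/D$, we get $G\rho/(2y_t)\ge0.495\gamma\,\ell(c)$. Since also $G\ge0.99\gamma m$,
$$G\Delta(c)\ge0.49\,\gamma\,\bar\ell(c).\tag{7}$$

If $c_z>\kappa$, then $e^{\gamma c_z}/c_z!\le(ek^4/c_z)^{c_z}\le1$. As $c$ is not hidden,
$$\prod_z\frac{(4e^{\gamma\xi(z)})^{c_z}}{c_z!}\le4^{\ell(c)}e^{\gamma\xi^\circ(c)}\le\big(4e^{\gamma/5}\big)^{\bar\ell(c)}.\tag{8}$$

For $b\ge m$, the number of multisets of at most $b$ coins is
$$\binom{2T+b}{b}\le\big(e(1+6k)\big)^b\le(17k)^b.$$
Group the terms of (6) by $b=\bar\ell(c)$. By (7) and (8), their sum is at most
$$\sum_{b\ge m}\big(68k\,e^{-0.29\gamma}\big)^b=\sum_{b\ge m}\big(68k^{-0.16}\big)^b\le e^{-2m}.\qquad∎$$

Let $\mathcal P$ be the distribution on modes with $\mathcal P(c)=\mu(c)/(t+1)$. It does not depend on $\xi$. By Lemma 7 and (4), for every secret the profile of a sample has distribution within $O(e^{-m})$ of $\mathcal P$, and
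$$|f^{-1}(1)|=\big(1\pm O(e^{-m})\big)(t+1)U.\tag{9}$$

### 5.3 Queries do not find a hidden profile

**Lemma 8.** *Under $\mathcal D_{\rm no}$, each fixed profile is hidden with probability at most $\exp(-m/(50\kappa))$.*

*Proof.* Let $c_z^\circ=c_z\mathbf 1[c_z\le\kappa]$. Then $\xi^\circ(c)=\sum_{z>0}\xi(z)(c^\circ_z-c^\circ_{-z})$ is a weighted sum of independent signs. Its squared coefficients sum to at most $\sum_z(c_z^\circ)^2\le\kappa\bar\ell(c)$. By Hoeffding's inequality, it reaches $\bar\ell(c)/5$ with probability at most $\exp(-\bar\ell(c)/(50\kappa))$. ∎

**Lemma 9.** *An algorithm making at most $q=\exp(k^{t-6}/300)$ oracle calls has acceptance probabilities under $\mathcal D_{\rm yes}$ and $\mathcal D_{\rm no}$ that differ by $o(1)$.*

*Proof.* For each fixed $\xi$, apply Lemma 3 with $\alpha=O(e^{-m})$ and $J=K+K'+3$. By (3), replacing the real oracles with $\mathsf{Ideal}(\mathcal P,\mathcal S_\xi)$ changes the acceptance probability by at most
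$$O(qe^{-m})+q^2J^2e^{-kr}+2q/\sqrt n=o(1),$$
uniformly in $\xi$.

Now run the algorithm against $\mathsf{Ideal}(\mathcal P,\mathcal S)$ and $\mathsf{Ideal}(\mathcal P,\mathcal S_\xi)$ with the same randomness. The runs coincide unless the first one queries a hidden profile. The first run is independent of $\xi$. By Lemma 8, it queries a hidden profile with probability at most
$$q\exp(-m/(50\kappa))=q\exp(-k^{t-6}/150)=1/q.\qquad∎$$

*Proof of Theorem 1.* By Lemmas 6 and 9, an $\varepsilon_t$-tester needs more than $\exp(k^{t-6}/300)$ calls. We have $k\ge(\ln n)^{1/(3t+1)}-2$, so for large $n$,
$$k^{t-6}/300\ \ge\ (\ln n)^{(t-7)/(3t+1)}\ \ge\ (\ln n)^{1/3-3/t}.$$
Take $t=\lceil3/\delta\rceil$ and $\varepsilon=\varepsilon_t$. ∎

**Remark 10.** The weights of the yes-functions are positive integers at most $R\Theta+1=O(k^{5t+5})=O(\log^2n)$. By (9), every function in either distribution has at most $n$ satisfying assignments. The fixed number $(t+1)U$ estimates their number within a factor $1\pm1/q$, so giving this estimate to the tester does not help it.

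### 5.4 Proof of Lemma 6

With probability $1-o(1)$, each of the two signs occurs at least $0.4T$ times among the values $\xi(z)$, $z>0$. Fix such a secret and any labeling, and let $f$ be the resulting function.

Suppose that a halfspace $h(x)=\mathbf 1[w\cdot x\le\theta]$ has $\mathsf{rel\text{-}dist}(f,h)<\varepsilon_t$. By (9), $h$ and $f$ disagree on fewer than $U/5000$ strings. We will derive a contradiction.

**One weight for each type.** Let $J_u$ be the multiplicity of $u$ in the modes that contain it. This is $K$ for $A_i$, $K'$ for $B_i$, and 1 for headers and coins. Draw $J_u$ coordinates of type $u$ independently and uniformly, and choose $\omega(u)$ so that $J_u\omega(u)$ is a median of their total $w$-weight.

To sample from the class of $c$, we may draw $c_u$ coordinates of each type independently and condition on their being distinct. By (3), for the profiles below this conditioning changes probabilities by at most $e^{-2r}$.

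**Claim 11.** *We have $\omega(P_i)\le\theta$ for all $1\le i\le t$. Also $\omega(P_{0,z})\le\theta$ for all but at most $T/100$ positive $z\in Z$.*

*Proof.* A mode $P$ involves at most five types. With probability at least $2^{-5}$, each of these types $u$ contributes weight at least $J_u\omega(u)$. So if $\omega(P)>\theta$, then $h$ rejects at least a $1/33$ fraction of the class of $P$. By (4), this causes at least $U\mu(P)/34$ errors.

This is impossible for $P_i$, which has mass 1. It is possible for at most $34T/5000$ of the modes $P_{0,z}$, each of which has mass $1/T$. ∎

Call $z\in Z$ *good* if $\omega(P_{0,|z|})\le\theta$.

**Claim 12.** *Let $c\notin\mathcal S_\xi$ consist of a frame and at most $r$ coins. Suppose that $W(c)\le\Theta+D$, that $c_u\le2J_u$ for every slot type $u$, and that $\mu(c)\ge2^{\ell(c)+k}$. Then $\omega(c)>\theta$.*

*Proof.* Draw the coordinates independently. Each coin, and the header, has weight at most its median with probability at least $1/2$. By Fact 4, each of the at most four slot types $u$ contributes at most $c_u\omega(u)$ with probability at least $1/(4K')$.

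Hence the fraction of the class with $w\cdot x\le\omega(c)$ is at least
$$2^{-\ell(c)-1}(4K')^{-4}-e^{-2r}\ \ge\ 2^{-\ell(c)}k^{-5}.$$
If $\omega(c)\le\theta$, then $h$ accepts all these strings and $f$ rejects them. By (4), there are at least $0.99\cdot2^kk^{-5}U>U$ of them, which is too many. ∎

**The chain of inequalities.** Consider the frames
$$N_0=F_0(0,D),\qquad N_i=F_i(k,1)\quad(1\le i<t).$$
They have room 0 and $\eta>0$, so they are not in $\mathcal S$. Their masses are $\binom{2D}{D}/(16T)$ and $\binom{2k}{k}K'$ respectively, both at least $2^k$. Since $D\le2K$, Claim 12 applies and gives $\omega(N_i)>\theta$ for $0\le i<t$.

Write $Y_i=\omega(A_i)-\omega(B_i)$ for $1\le i\le t$. Comparing $N_0$ with $P_{0,|z|}$, and $N_i$ with $P_i$, gives
$$DY_1>\omega(C_z)+\omega(C_{-z})\quad\text{for good }z,\qquad\qquad Y_{i+1}>kY_i\quad(1\le i<t).$$
Since $r=k^{t-1}$, it follows that
$$DY_t>r\big(\omega(C_z)+\omega(C_{-z})\big)\qquad\text{for every good }z.\tag{10}$$

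**Two large rejected profiles.** We next find a set of mostly boosted coins that nearly fills a frame.

**Claim 13.** *There are good $z_1,\dots,z_r\in Z$ with sum $-1$ such that $z_1,\dots,z_{r-2}$ are distinct and have $\xi(z_i)=1$.*

*Proof.* Among the good $z$ with $\xi(z)=1$, at least $0.39T\ge r$ are positive and at least $0.39T$ are negative. Choose $r-2$ distinct ones in turn. Take a positive one when the running sum is at most 0, and a negative one otherwise. The running sum stays in $(-2T,2T)$, and it ends odd because $r$ is odd.

The last two elements must therefore sum to an even number $s$ with $|s|\le2T$. At least $T$ elements $z\in Z$ have $s-z\in Z$. At most $T/50$ elements of $Z$ are not good, and each excludes at most two choices of $z$. So a choice with both $z$ and $s-z$ good exists. ∎

Define
$$X^+=F_t(k+1,0)+\sum_{i=1}^rC_{z_i},\qquad X^-=F_t(k+1,0)+\sum_{i=1}^rC_{-z_i}.$$
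Their frame has room $(k+1)y_t=Drp/2$. The coins of $X^\pm$ have total value $D(rp\mp1)/2$, so $\Delta(X^\pm)=\pm D/2$.

Neither profile lies in $\mathcal S_\xi$. For $X^-$, this is because $W(X^-)=\Theta+D/2$. For $X^+$, no coin occurs more than three times, so $\xi^\circ(X^+)\ge r-4\ge r/5$ and the profile is hidden.

Both profiles have large mass. In each, the product of the factorials of the coin multiplicities is at most 6. Since $GD/2=r\gamma$, equation (5) gives
$$\mu(X^+)\ge\tfrac16\,e^{-r\gamma}\,4^re^{(r-4)\gamma}=\tfrac16\,4^rk^{-16},\qquad
\mu(X^-)\ge\tfrac16\,e^{r\gamma}\,4^re^{-r\gamma}=\tfrac16\,4^r .$$
Both bounds exceed $2^{r+k}$. Claim 12 now gives $\omega(X^+)>\theta$ and $\omega(X^-)>\theta$.

On the other hand, $2(k+1)=D$. By (10) and Claim 11,
$$\omega(X^+)+\omega(X^-)=2\omega(P_t)-DY_t+\sum_{i=1}^r\big(\omega(C_{z_i})+\omega(C_{-z_i})\big)<2\omega(P_t)\le2\theta .$$
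This contradiction proves Lemma 6, and completes the proof of Theorem 1. ∎

## 6 Discussion and Open Problems

**How far can hidden populations go?** Theorem 1 is not a polynomial lower bound, and we do not expect this method to give one. The following explanation is only heuristic.

In a knapsack constraint, replacing a coordinate by a lighter one preserves satisfaction. So if two types both occur in samples and have comparable populations, a tester should be able to estimate their ratio. Concealing a ratio from $q$ samples seems to require a gap of $q^{\Omega(1)}$ between the populations. Populations are at most $n$, so only $O(\log n/\log q)$ such gaps are available. Hiding a profile from $q$ queries takes about $\log q$ secret bits. This suggests that the method stops near $\exp(\sqrt{\log n})$.

**Directions for future work.** We prove no new upper bound, and the question from [CDH+26a] of whether a sublinear tester exists over $\{0,1\}^n$ remains open. The heuristic above suggests that the complexity for constant $\varepsilon$ may be $\exp((\log n)^{c+o(1)})$ for some $c\in[1/3,1/2]$. Any $n^{o(1)}$ upper bound would, together with Theorem 2, separate tolerant from ordinary relative-error testing of halfspaces. It would also be interesting to obtain the exponent $1/3-o(1)$ for a single fixed $\varepsilon$.
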